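# Graded Monads and the Spectrum of Robust Probabilistic Congruences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear-time / branching-time spectrum is usually a list of equivalences, with no guarantee that the list is complete. We determine *all* behavioural equivalences on finite probabilistic transition systems that are preserved by finite-state contexts and are robust, i.e. closed under limits. They correspond bijectively to the minor-closed classes of finite rooted trees, with paths giving trace equivalence and all trees giving bisimilarity. No definability assumption is made. We deduce that every such equivalence is induced by a depth-1 graded monad and is characterized by the infinite behavioural equivalence game of Ford, Beohar, König, Milius and Schröder. We also obtain a complexity dichotomy for these equivalences and their games: bisimilarity is P-complete, and every other one is in NC².

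## 1 Introduction

Between trace equivalence and bisimilarity lie many ways of comparing processes, both for labelled transition systems [12] and for probabilistic ones [2, 13]. *Graded semantics* [8, 19] treats them uniformly by means of graded monads. Ford, Beohar, König, Milius and Schröder [10] extract a Spoiler–Duplicator game from any depth-1 graded monad that satisfies a condition on monomorphisms. They leave the algorithmics and complexity of the infinite version of this game as future work.

The scope of graded semantics has so far been established by examples. This leaves three questions. Which equivalences are there? Does the framework capture all of them? How hard are their games to solve?

We answer these questions for generative probabilistic transition systems with rational probabilities. We impose two conditions on an equivalence. It should be a *congruence* for finite-state contexts, which include prefixing, probabilistic choice, renaming, synchronous product and interleaving. It should also be *robust*, meaning that limits of equivalent pairs are equivalent. We do not assume that it is given by axioms, a logic, tests or a monad, or that it is decidable. The results are as follows.

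1. **Classification (Theorem 4.1).** Every robust congruence is the equivalence induced by the tree-shaped tests from a unique minor-closed class of rooted trees, and every such class occurs.
2. **Completeness of graded semantics (Theorem 5.2).** Every robust congruence is a depth-1 graded equivalence that meets the hypotheses of [10]. Its infinite game is decided after linearly many rounds.
3. **Dichotomy (Theorem 6.1).** Every robust congruence is decidable in polynomial time. Except for bisimilarity, which is known to be P-complete, each of them is in NC². The same holds for solving the games.

On labelled transition systems, by contrast, every relation between bisimilarity and trace equivalence is P-hard [20], and trace equivalence is PSPACE-complete [14].

The main work is in the classification. An arbitrary congruence comes with no observations, so we have to show that processes are equivalent merely because certain tests fail to separate them. We translate this into a membership problem for moments of signed measures, which we solve using the theorems of Hilbert and Krull. The resulting identities involve negative probabilities. We remove these by adding a small amount of noise, and robustness then removes the noise.

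**Related Work.** Jou and Smolka [13] and Bernardo, De Nicola and Loreti [2] compare given probabilistic equivalences. Results that exclude further congruences are rare. The closest is Valmari's determination of all linear-time congruences of labelled transition systems for a standard set of operators [24]. Testing of probabilistic systems is due to Larsen and Skou [16], and the tests used here are those of van Breugel et al. [3]. Our contexts are probabilistic versions of the action transducers of Larsen and Xinxin [17]. The games of [10] have been extended to preorders and metrics by Forster, Schröder and Wild [11].

Test probabilities resemble homomorphism counts in graphs. Seppelt [21] relates minor-closure of a class of test graphs to preservation properties of the induced equivalence. Van Dobben de Bruyn et al. [7] characterize the graph equivalences induced by homomorphism counts, using ideals of a graph algebra. These results concern graphs up to isomorphism and operations on their vertices, whereas a context has access only to the actions along a single run.

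Our algorithm adapts known methods. Subspaces indexed by types are used by Seppelt [22] and by Černý and Seppelt [5], who obtain parallel algorithms for classes of bounded pathwidth. The use of sums of squares goes back to Tzeng [23]. Applying Krull's theorem to translation-invariant spaces is an idea from spectral synthesis [18], and our separating processes use a parity construction in the manner of [4].

**Organization.** Section 2 fixes notation, and Section 3 introduces robust congruences. We classify them in Section 4, construct their games in Section 5, and solve the games in Section 6. Section 7 discusses instances. All proofs are in Appendix A.

## 2 Preliminaries

All probabilities and vector spaces are over $\mathbb Q$. We write $\mathbb Q[Y]$ for the vector space with basis $\{[y]\mid y\in Y\}$, and $h_*$ for the linear map induced by a map $h$ of sets.

**Probabilistic processes.** Fix a countably infinite set $\mathcal A$ of actions. Let $\mathcal SY$ be the set of finitely supported subdistributions on $Y$. A *probabilistic transition system* (PTS) is a coalgebra $\gamma\colon X\to GX$ for $G=\mathcal S(\mathcal A\times-)$, where missing mass means termination. A *process* is a state of a finite PTS, taken up to bisimilarity.

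The set $P$ of processes satisfies $P\cong\mathcal S(\mathcal A\times P)$, and we identify the two. Thus $P$ is a convex subset of a vector space, containing the terminated process $0$ and the point masses $a.y$. The processes of height at most $n$ are given by
$$P_0=\{0\},\qquad P_{n+1}=\mathcal S(\mathcal A\times P_n).$$
Let $L_n$ be the linear span of $P_n$, so that $L_{n+1}=\mathbb Q[\mathcal A]\otimes\mathbb Q[P_n]$.

**Trees and tests.** Trees are finite, non-empty, rooted and unordered. The *height* of a tree is the number of vertices on a longest branch. A *forest* is a finite, possibly empty, disjoint union of trees. We write $s+t$ for disjoint union and $\langle s\rangle$ for the tree obtained by adding a root to the forest $s$.

A forest $s$ is a *minor* of $t$, written $s\preceq t$, if there is an injection of vertices that preserves and reflects the ancestor relation. If both are trees, we may assume that it maps root to root.

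**Theorem 2.1** (Kruskal [15]). *Every infinite sequence of trees has an infinite $\preceq$-ascending subsequence. In particular, a minor-closed class of trees has only finitely many minimal non-members, its* obstructions.

A *test* is a tree labelled with actions, written $\tau=a\langle\tau_1,\dots,\tau_d\rangle$ with $d\ge0$. Its *shape* $|\tau|$ is the underlying tree. Its success probability is
$$\tau(x)=\sum_y x(a,y)\prod_{i=1}^d\tau_i(y).$$
So the test observes $a$ and then runs the $\tau_i$ on independent copies of the successor. The value $\tau(x)$ is linear in $x$, and it vanishes on $L_n$ if $\tau$ has height greater than $n$. For a labelled forest $\Phi$, let $\Phi(x)$ be the product of the values of its components.

For a class $\mathcal F$ of trees, put
$$x\approx_{\mathcal F}y\iff\tau(x)=\tau(y)\text{ for all tests }\tau\text{ with }|\tau|\in\mathcal F.$$
The class of all trees yields bisimilarity [3].

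**Graded semantics and games.** We recall what we need from [10, 19]. A graded monad consists of set functors $M_n$, a unit $\mathrm{Id}\to M_0$, and multiplications $\mu^{n,k}\colon M_nM_k\to M_{n+k}$ satisfying the graded monad laws. It is *depth-1* iff each $\mu^{1,n}$ is objectwise a surjective coequalizer of $M_1M_0M_n\rightrightarrows M_1M_n$ in $M_0$-algebras. For an $M_0$-algebra $B$, let $\overline M_1B$ be the coequalizer of $M_1M_0B\rightrightarrows M_1B$.

A *graded semantics* adds a natural transformation $\alpha\colon G\to M_1$. For a PTS $(X,\gamma)$, the map $\alpha_X\cdot\gamma$ extends to a homomorphism $\gamma^\#\colon M_0X\to\overline M_1M_0X$. We obtain homomorphisms $g_n\colon M_0X\to M_n1$ by
$$g_0=M_0!,\qquad g_{n+1}=\overline M_1g_n\cdot\gamma^\#.$$
Two states are *graded equivalent* if all $g_n$ merge them.

Positions of the *behavioural equivalence game* are pairs in $M_0X$. Duplicator plays a relation on $M_0X$ such that $\overline M_1q\cdot\gamma^\#$ merges the current pair, where $q$ is the quotient by the congruence that the relation generates. Spoiler then picks the next position from the relation. A player who cannot move loses. In the $n$-round game, Duplicator wins a completed play if $g_0$ merges the last pair. In the infinite game, she wins all infinite plays.

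**Theorem 2.2** ([10, Section 6]). *If the graded monad is depth-1 and $\overline M_1$ preserves monomorphisms, then Duplicator wins the $n$-round game at $(u,v)$ iff $g_n(u)=g_n(v)$.*

## 3 Robust Congruences

A context is a finite probabilistic environment that at each step either moves alone or lets its argument move.

**Definition 3.1.** An *instruction* is an action $b$ or a partial map $r\colon\mathcal A\rightharpoonup\mathcal A$. A *context* $C$ is a state of a finite PTS labelled with instructions. The process $C[x]$ is the state of the product system given by
$$C[x]=\sum_{b,C'}C(b,C')\;b.C'[x]\;+\sum_{r,C'}\ \sum_{a\in\operatorname{dom}r,\ y}C(r,C')\,x(a,y)\;r(a).C'[y].$$

**Example 3.2.**

1. Repeating a single instruction $r$ gives renaming, restriction without renormalization, and the identity. Issuing $\mathrm{id}$ exactly $n$ times gives the *truncation* $\pi_n\colon P\to P_n$, which preserves the values of tests of height at most $n$.
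2. A process $z$, read as a context, is the constant map with value $z$. Prefixing, synchronous product with $z$, and interleaving with $z$ under a fixed scheduling probability are also contexts.
3. Contexts are closed under convex combination, by adding an initial state. They are closed under composition, by a product construction in which the outer partial maps are applied to the inner instructions.
4. The context $(r;C)$ issues $r$ and continues as $C$. It acts linearly by $a.y\mapsto r(a).C[y]$, with value $0$ where $r(a)$ is undefined.

**Definition 3.3.** An equivalence $\approx$ on $P$ is a *congruence* if $x\approx y$ implies $C[x]\approx C[y]$ for all contexts $C$. Write $x_k\to x$ if the $x_k$ use a common finite set of actions and $\tau(x_k)\to\tau(x)$ for every test $\tau$. The equivalence is *robust* if $x_k\approx y_k$, $x_k\to x$ and $y_k\to y$ imply $x\approx y$.

Convergence refers to all tests, so it does not depend on $\approx$. The kernel of any pseudometric that is continuous for this convergence is robust.

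The next lemma explains the role of minors.

**Lemma 3.4.**

1. *For processes $x$ over a fixed finite set of actions, $\tau(C[x])$ is a polynomial with non-negative coefficients in the values $\sigma(x)$ with $|\sigma|\preceq|\tau|$.*
2. *Let $|\sigma|\preceq t$, where $t$ is a tree of height at most $n$. There are a test $\tau$ of shape $t$, a number $c>0$, and a context $C$ with values in $P_n$ and $C[0]=0$, such that $\tau(C[x])=c\,\sigma(x)$ for all $x$.*
3. *For each tree $t$ there are processes $x_t^+,x_t^-$ of finite height, using one action, that are separated by a test of shape $t$ and by no test $\sigma$ with $t\not\preceq|\sigma|$.*

Robustness makes linear algebra available.

**Lemma 3.5.** *Let $\approx$ be a robust congruence.*

1. *Closure under limits holds also for sequences that do not use a common finite set of actions.*
2. *If $x-y$ lies in the linear span of $\{x'-y'\mid x'\approx y'\}$, then $x\approx y$.*

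## 4 The Spectrum

**Theorem 4.1.** *The map $\mathcal F\mapsto{\approx_{\mathcal F}}$ is an order-reversing bijection, with order-reversing inverse, from the minor-closed classes of trees onto the robust congruences.*

**Corollary 4.2.** *The robust congruences form a countable distributive lattice without infinite ascending chains. Each $\approx_{\mathcal F}$ is the least robust congruence satisfying the finitely many equations $x_t^+\approx x_t^-$, where $t$ ranges over the obstructions of $\mathcal F$.*

The proof is by induction on height. One level of branching turns a statement about processes into a statement about their tensor powers, so the induction hypothesis has to cover these as well.

**Definition 4.3.** Let $\mathcal C_n$ be the set of maps $P_n\to P_n$ induced by contexts. Let $\Lambda_n$ be the monoid of those that fix $0$. These extend to linear maps on $L_n$.

Given a vector space $W$, a subspace $N\subseteq L_n^{\otimes d}\otimes W$ is *stable* if it is invariant under $f_1\otimes\dots\otimes f_d$ for all $f_i\in\Lambda_n$. Here and below we omit $\mathrm{id}_W$. For trees $t_1,\dots,t_d$, put
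$$N[t_1,\dots,t_d]=\operatorname{span}\{(\sigma_1\otimes\dots\otimes\sigma_d)(v)\mid v\in N,\ |\sigma_i|=t_i\}\subseteq W.$$
An element $w$ is *bounded by* $N$ if $(\tau_1\otimes\dots\otimes\tau_d)(w)\in N[\,|\tau_1|,\dots,|\tau_d|\,]$ for all tests $\tau_i$.

**Definition 4.4.** Let $0<\varepsilon<1$. The only *$\varepsilon$-noise* on $P_0$ is the identity. An $\varepsilon$-noise on $P_{n+1}$ is a linear map
$$a.y\ \mapsto\ a.\big((1-\delta)Z'(y)+\delta z\big),$$
where $Z'$ is an $\varepsilon$-noise on $P_n$, $z\in P_n$ and $0\le\delta\le\varepsilon$. Every noise on $P_n$ belongs to $\Lambda_n$.

**Proposition 4.5.** *If $w$ is bounded by a stable subspace $N\subseteq L_n^{\otimes d}\otimes W$, then for every $\varepsilon$ there is an $\varepsilon$-noise $Z$ with $Z^{\otimes d}w\in N$.*

The inductive step rests on a fact about convex sets. For a subset $B$ of a vector space $L$, the *moments* of $\nu=\sum_y[y]\otimes w_y\in\mathbb Q[B]\otimes W$ are
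$$m_d(\nu)=\sum_y y^{\otimes d}\otimes w_y\qquad(d\ge0).$$
As they are symmetric tensors, we also regard them as elements of the module $\operatorname{Sym}(L)\otimes W$ over the symmetric algebra $\operatorname{Sym}(L)$.

**Lemma 4.6.** *Let $B$ be a convex set that contains $0$ and spans $L$. Let $R\subseteq\mathbb Q[B]\otimes W$ be a subspace invariant under all contractions $y\mapsto sy+(1-s)z$ with $z\in B$ and $0<s\le1$. Suppose that all moments of $\nu_1,\dots,\nu_p\in\mathbb Q[B]\otimes W$ lie in the submodule generated by the moments of elements of $R$.*

*Then there is $z\in B$ such that, for all $0<\varepsilon<1$, the map $y\mapsto(1-\varepsilon)y+\varepsilon z$ sends every $\nu_j$ into $R$.*

## 5 Behavioural Equivalence Games

Fix a minor-closed class $\mathcal F$. Let $h$ be the largest number of vertices of an obstruction, with $h=0$ if there is none.

The *type* of a forest is the set of its minors with at most $h$ vertices. There are finitely many types. The minors of $s+t$ are the forests $s'+t'$ with $s'\preceq s$ and $t'\preceq t$. The minors of $\langle s\rangle$ are the forests $s'$ and $\langle s'\rangle$ with $s'\preceq s$. Hence $+$ and $\langle-\rangle$ induce monotone operations on types, whose results contain their arguments. A tree is in $\mathcal F$ iff its type contains no obstruction. Let $\Theta$ be the set of types of trees in $\mathcal F$.

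We determinize over signed distributions, keeping one distribution for each type. Let $\mathbb K$ be the ring $\mathbb Q^\Theta$, and let $M_0X$ be the set of formal $\mathbb K$-linear combinations over $X$ whose coefficients sum to $1$. Then $M_01=1$.

The algebras of this monad are the affine spaces over $\mathbb K$. Write $F\dashv U$ for the free and forgetful functors. Each algebra $B$ embeds into its enveloping $\mathbb K$-module $\widehat B=\bigoplus_\theta\widehat B_\theta$. This is $0$ if $B$ is empty, and $\mathbb K\oplus B$ if $B$ is a module.

**Definition 5.1.** Let $HB$ be the $\mathbb K$-module, regarded as an affine space, with components
$$(HB)_\theta=\prod_{a\in\mathcal A}\ \prod_{\substack{d\ge0,\ \theta_1,\dots,\theta_d\in\Theta\\ \langle\theta_1+\dots+\theta_d\rangle\subseteq\theta}}\widehat B_{\theta_1}\otimes\dots\otimes\widehat B_{\theta_d}.$$
The graded monad $\mathbb M_{\mathcal F}$ has $M_n=UH^nF$, with multiplication induced by the counit (cf. [10, Section 5]). Since $\widehat{FX}_\theta=\mathbb Q[X]$, we can define $\alpha\colon G\to M_1$ by giving $\alpha_X(\xi)$ the components $\sum_y\xi(a,y)\,[y]^{\otimes d}$.

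For $\mathcal F=\emptyset$, this is the trivial graded monad.

**Theorem 5.2.** *The graded monad $\mathbb M_{\mathcal F}$ is depth-1, its functor $\overline M_1$ preserves monomorphisms, and the induced graded equivalence is $\approx_{\mathcal F}$. On a finite PTS $(X,\gamma)$, Duplicator wins a position of the infinite game iff she wins it in the game with $|\Theta|\cdot|X|$ rounds. In particular, she wins at a pair of states $(x,y)$ iff $x\approx_{\mathcal F}y$.*

By Theorem 4.1, the framework of [10] therefore covers every robust congruence.

## 6 Solving the Games

We fix the congruence. The input is a finite PTS together with two states or a position of the game, with all numbers written in binary.

**Theorem 6.1.** *For every robust congruence other than bisimilarity, both deciding equivalence and deciding the winner of the infinite game are in NC². For bisimilarity, both problems are P-complete.*

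The reason is that tests are built by two operations, prefixing and product. If $\mathcal F$ omits some tree, then no relevant type is preserved both by prefixing and by product with itself. The computation therefore splits into a fixed number of stages, each of which either closes a subspace under linear maps or forms a single partition. Only for bisimilarity do the two kinds of stage alternate without bound.

## 7 Case Studies

**Trace equivalence.** The paths form a minor-closed class whose only obstruction is a root with two leaves. By Corollary 4.2 and the construction in Lemma 3.4(3), probabilistic trace equivalence is the least robust congruence with
$$\tfrac12\,a.a.0+\tfrac12\,a.0\ \approx\ a.(\tfrac12\,a.0).$$
A minor-closed class that omits a path has bounded height. So every robust congruence either refines trace equivalence or depends only on a bounded number of initial steps.

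**Quantitative ready traces.** The trees whose inner vertices lie on one branch form a minor-closed class. On a finite PTS, products of one-vertex tests span all functions of a state's distribution on next actions. The induced congruence therefore compares traces in which each state reached is annotated with that distribution.

**A hierarchy below bisimilarity.** Let $\mathcal F_k$ omit the complete binary tree of height $k+1$. Then $\mathcal F_1$ gives trace equivalence, and the congruences $\approx_{\mathcal F_k}$ become strictly finer as $k$ grows. Every tree is a minor of a complete binary tree. Hence every robust congruence other than bisimilarity is refined by some $\approx_{\mathcal F_k}$.

**Possibilistic traces.** Having the same traces of positive probability is a congruence, by Lemma 3.4(1). It is PSPACE-complete [14] and not robust. So robustness cannot be dropped from Theorem 4.1, nor from the polynomial time bound unless P = PSPACE.

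## 8 Conclusions and Future Work

We have classified the robust congruences on finite probabilistic systems, shown that all of them are graded, and solved their games in polynomial time. This answers the complexity question of [10] for this spectrum. It does not answer it for arbitrary graded monads.

Three extensions remain open. Our proof uses rational probabilities when it places finitely many points in a lattice, and it uses an unbounded supply of actions. We do not know whether either assumption is needed. Equivalences that depend on which probabilities are zero, such as the ready and failure equivalences of [13], would require a weaker form of robustness. Finally, systems that combine probability with nondeterminism lack the cancellation property of Lemma 3.5 and will need other methods.

## A Omitted Proofs and Details

### A.1 Proofs for Section 3

**Proof of Lemma 3.4.** (1) We show by induction on $\tau$ that $\tau(C[x])$ is a non-negative linear combination of values $\Phi(x)$, for labelled forests $\Phi$ with $|\Phi|\preceq|\tau|$. For $\tau=b\langle\tau_1,\dots,\tau_d\rangle$, we have
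$$\tau(C[x])=\sum_{C'}C(b,C')\prod_i\tau_i(C'[x])+\sum_{r,C'}C(r,C')\sum_{r(a)=b}\sum_yx(a,y)\prod_i\tau_i(C'[y]).$$
By induction, each product is a combination of forests $\Phi$ with $|\Phi|\preceq|\tau_1|+\dots+|\tau_d|$. The first sum contributes terms $\Phi(x)$, and the second contributes terms $a\langle\Phi\rangle(x)$. In both cases the shape is a minor of $|\tau|$.

(2) Regard $|\sigma|$ as a set of vertices of $t$ that contains the root. Identify the vertices of $t$ with distinct actions, which defines $\tau$.

For each vertex $v$, define a context $C_v$ as follows. If $v$ belongs to $\sigma$ and has label $a$ there, its first instruction is the partial map $\{a\mapsto v\}$. Otherwise its first instruction is the action $v$. It then continues as the average of the $C_u$ over the children $u$ of $v$, or terminates if $v$ is a leaf.

Let $\tau_v$ be the subtest rooted at $v$, and let $\Phi_v$ be the labelled forest formed by the vertices of $\sigma$ in that subtree. The test $\tau_u$ vanishes on $C_{u'}[y]$ for $u'\ne u$. Induction from the leaves therefore gives $\tau_v(C_v[x])=c_v\Phi_v(x)$ with $c_v>0$. Take $C$ to be the context of the root. It stops after at most $n$ steps, and $C[0]=0$ because its first instruction is a partial map.

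(3) For a single vertex, take $x^+=a.0$ and $x^-=0$. For $t=\langle t_1+\dots+t_d\rangle$ with $d\ge1$, and for $e\in\{\pm1\}^d$, put
$$y_e=\frac1d\sum_ix_{t_i}^{e_i},\qquad x_t^{\pm}=2^{1-d}\sum_{e_1\cdots e_d=\pm1}a.y_e .$$
Let $\Delta_t(\sigma)=\sigma(x_t^+)-\sigma(x_t^-)$. We show by induction that $\Delta_t(\sigma)$ is non-negative, that it vanishes unless $t\preceq|\sigma|$, and that it is positive when $\sigma$ is $t$ labelled with $a$ throughout.

This is clear for a single vertex, and for tests whose root label is not $a$. For $\sigma=a\langle\sigma_1,\dots,\sigma_k\rangle$, there are constants $c_j\ge0$ such that
$$\Delta_t(\sigma)=2^{1-d}\sum_e e_1\cdots e_d\prod_{j=1}^k\Big(c_j+\frac1{2d}\sum_ie_i\Delta_{t_i}(\sigma_j)\Big).$$
Expand the product over $j$. Only monomials in which every $e_i$ has odd degree survive the sum over $e$, and their coefficients are non-negative. A non-zero surviving term yields an injection $i\mapsto j$ with $\Delta_{t_i}(\sigma_j)>0$, whence $t\preceq|\sigma|$. If $\sigma$ is $t$ labelled with $a$, then the term given by $j=i$ is positive. ∎

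**Proof of Lemma 3.5.** (1) Apply to both sequences the context that restricts to the actions of $x$ and $y$. This preserves equivalence and the values of tests over those actions. All other tests vanish on the restricted processes and on $x$ and $y$.

(2) Convex combinations preserve $\approx$, since we can replace one argument at a time. We may assume $x\neq y$. By symmetry of $\approx$, we can write $x-y=\sum_i\lambda_i(x_i-y_i)$ with $x_i\approx y_i$ and $\lambda_i>0$. Dividing by $\sum_i\lambda_i$ gives $s(x-y)=x'-y'$ for some $s>0$ and $x'\approx y'$.

For $0\le j\le k$, put
$$u_j=\frac{js\,x+(k-j)s\,y+y'}{ks+1}.$$
Replacing $y'$ by $x'$ in $u_j$ gives $u_{j+1}$. Hence $u_0\approx u_k$. As $k\to\infty$, these processes converge to $y$ and $x$ respectively. ∎

### A.2 Proofs for Section 4

Besides Hilbert's basis theorem, we use two standard facts.

- *Krull's intersection theorem* [9, Cor. 5.4]. If $M$ is a finitely generated module over a Noetherian ring and $I$ is an ideal, then some element of $1+I$ annihilates $\bigcap_eI^eM$.
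- *Gordan's lemma.* The lattice points of a rational polyhedral cone form a finitely generated monoid.

We first prove a version of Lemma 4.6 without convexity constraints. A *homothety* is a map $y\mapsto sy+c$ with $s>0$.

**Lemma A.1.** *Let $V$ and $W$ be finite-dimensional, and let $\mathfrak a\subseteq\mathbb Q[V]\otimes W$ be a subspace invariant under all homotheties. If all moments of $\nu\in\mathbb Q[V]\otimes W$ lie in the $\operatorname{Sym}(V)$-module generated by the moments of $\mathfrak a$, then $\nu\in\mathfrak a$.*

*Proof.* Invariance under translations makes $\mathfrak a$ a module over the group algebra $\mathbb Q[V]$. The $d$-th moment of the translate of $\rho\in\mathfrak a$ by $sc$ is a polynomial in $s$ with values in $m_d(\mathfrak a)$. Its linear coefficient is $d\,c\cdot m_{d-1}(\rho)$. So $\bigoplus_dm_d(\mathfrak a)$ is already a $\operatorname{Sym}(V)$-module, and $m_d(\nu)\in m_d(\mathfrak a)$ for all $d$.

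Choose a lattice $\Gamma\subseteq V$ of full rank that contains the support of $\nu$. Then $A=\mathbb Q[\Gamma]$ is a Laurent polynomial ring. Let $I$ be its ideal of elements with coefficient sum $0$, and put
$$\mathfrak b=\mathfrak a\cap(A\otimes W),\qquad M=(A\otimes W)/\mathfrak b .$$
Write $\psi_s$ for the action of $y\mapsto sy$, so that $m_d\psi_s=s^dm_d$. Every element of $\mathfrak a$ is mapped into $\mathfrak b$ by $\psi_k$ for some positive integer $k$. Hence $m_d(\mathfrak b)=m_d(\mathfrak a)$.

Fix $e$. For $d<e$ and $\beta\in\mathfrak b$, Vandermonde interpolation gives a combination of $\psi_1\beta,\dots,\psi_e\beta$ whose $d$-th moment is $m_d(\beta)$ and whose other moments of degree below $e$ vanish. Summing over $d$, we find an element of $\mathfrak b$ with the same moments as $\nu$ in all degrees below $e$.

A Laurent polynomial whose moments of degree below $e$ vanish has a zero of order at least $e$ at $(1,\dots,1)$, and so lies in $I^e$. Thus the class of $\nu$ lies in $\bigcap_eI^eM$. The same argument applies to $\psi_k\nu$ for every positive integer $k$.

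By Krull's theorem there is a single $f\in1+I$ with $f\cdot\psi_k\nu\in\mathfrak a$ for all $k$. Applying $\psi_{1/k}$ shows that the ideal
$$\mathfrak c=\{g\in\mathbb Q[V]\mid g\nu\in\mathfrak a\}$$
contains $\psi_{1/k}f$ for all $k$.

Let $f$ have $l$ terms, and write $\psi_{1/l!}f=\sum_{i=1}^lc_iu_i$ with group elements $u_i$. Then $p_j=\sum_ic_iu_i^j=\psi_{j/l!}f$ lies in $\mathfrak c$ for $j=1,\dots,l$. The sequence $(p_j)$ satisfies the linear recurrence with characteristic polynomial $\prod_i(T-u_i)$, whose constant term is a unit. Hence $p_0\in\mathfrak c$. But $p_0=\sum_ic_i=1$, so $\nu\in\mathfrak a$. ∎

**Proof of Lemma 4.6.** By Hilbert's basis theorem, finitely many moments of the $\nu_j$ generate all the others. Expressing these through moments of $R$ involves finitely many $\rho_i\in R$, with multipliers that are polynomials in finitely many points of $B$.

Let $\Pi\subseteq B$ be the convex hull of $0$, of these points, and of the supports of the $\rho_i$ and $\nu_j$. Let $V$ be the span of $\Pi$, and let $z$ be an interior point of $\Pi$ in $V$. We may assume that $W$ is finite-dimensional. Let $\mathfrak a$ be spanned by the images of the $\rho_i$ under all homotheties of $V$. By Lemma A.1, each $\nu_j$ lies in $\mathfrak a$.

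Fix $j$ and $\varepsilon$, and let $\nu\in\mathfrak a$ be the image of $\nu_j$ under $y\mapsto(1-\varepsilon)y+\varepsilon z$. It is supported in the polytope $Q=(1-\varepsilon)\Pi+\varepsilon z$, which has positive distance from the complement of $\Pi$ in $V$. We must show that $\nu\in R$.

Choose a lattice $\Gamma$ of full rank in $V$ that contains the support of $\nu$. By Gordan's lemma, the graded ring $S=\bigoplus_{k\ge0}\mathbb Q[kQ\cap\Gamma]$ is Noetherian. So the graded submodule
$$\bigoplus_{k\ge0}\ \mathfrak a\cap\big(\mathbb Q[kQ\cap\Gamma]\otimes W\big)\ \subseteq\ S\otimes W$$
has finitely many homogeneous generators $\beta_l$, of degrees $k_l$. Write each $\beta_l$ as a combination of images of the $\rho_i$. This involves a finite list of homotheties $y\mapsto sy+c$.

The element $\psi_k\nu$ lies in degree $k$ of this submodule. It is therefore a combination of translates of the $\beta_l$ by vectors $(k-k_l)q$ with $q\in Q$. Hence, for large $k$, the element $\nu$ is a combination of images of the $\rho_i$ under maps
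$$y\ \mapsto\ \frac{sy+c+(k-k_l)q}{k}=\frac sk\,y+\Big(1-\frac sk\Big)z',\qquad z'=q+\frac{c+(s-k_l)q}{k-s}.$$
Here $s$, $c$ and $k_l$ range over finite sets that do not depend on $k$, and $Q$ is bounded. For sufficiently large $k$, all these points $z'$ thus lie in $\Pi$. The maps are then contractions towards points of $B$, so $\nu\in R$. ∎

**Lemma A.2.**

1. *If $\tau$ has $l$ vertices and $Z$ is an $\varepsilon$-noise on $P_n$, then $|\tau(Zx)-\tau(x)|\le(l-1)\varepsilon$ for all $x\in P_n$.*
2. *If $Z_1,\dots,Z_k$ are $\varepsilon$-noises on $P_n$ and $k\varepsilon<1$, then there are a $k\varepsilon$-noise $Z$ and maps $f_i\in\Lambda_n$ with $Z=f_iZ_i$ for all $i$.*

*Proof.* Both claims are trivial for $n=0$, and we use induction on $n$.

(1) At each successor, the value of an immediate subtest with $l_i$ vertices changes by at most $(l_i-1)\varepsilon+\varepsilon$. All values lie in $[0,1]$, so their product changes by at most $\sum_il_i\varepsilon=(l-1)\varepsilon$.

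(2) Write $Z_i=(\mathrm{id};C_i)$ with $C_i=(1-\delta_i)Z_i'+\delta_iz_i$. By induction, there is a $k\varepsilon$-noise $Z'$ with $Z'=f_i'Z_i'$ for all $i$. Put $\delta=\sum_i\delta_i$, $u_i=f_i'(z_i)$ and $\lambda_i=(1-\delta)/(1-\delta_i)$, and define
$$C=(1-\delta)Z'+\sum_j\delta_ju_j,\qquad D_i=\lambda_if_i'+(1-\lambda_i)\delta_iu_i+\sum_{j\ne i}\delta_ju_j .$$
Both are convex combinations, and substitution gives $D_iC_i=C$. Take $Z=(\mathrm{id};C)$ and $f_i=(\mathrm{id};D_i)$. ∎

By part (2), finitely many membership statements about stable subspaces, each achieved by arbitrarily small noises, can be achieved by a single arbitrarily small noise. This also applies when different noises act on different tensor factors. We call this *merging*.

**Proof of Proposition 4.5.** Let $\mathsf A(n,d)$ be the assertion for all $W$, $N$ and $w$. It is trivial if $d=0$. It is also trivial if $n=0$ and $d\geq1$, since $L_0=0$. The following two steps therefore suffice.

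*Step 1: $\mathsf A(n,1)$ and $\mathsf A(n,d)$ imply $\mathsf A(n,d+1)$.*

Regard $N$ as a stable subspace of $L_n\otimes W'$, where $W'=L_n^{\otimes d}\otimes W$. Each $N[t]\subseteq W'$ is stable. The hypothesis says that $\tau(w)\in W'$ is bounded by $N[\,|\tau|\,]$ for every test $\tau$. Only tests of height at most $n$ matter, and for trees of such height, Lemma 3.4(2) gives
$$s\preceq t\ \Longrightarrow\ N[s]\subseteq N[t].\tag{A.1}$$

There is a finite set $T$ of tests such that each $\tau(w)$ is a linear combination of vectors $\sigma(w)$ with $\sigma\in T$ and $|\sigma|\preceq|\tau|$. Otherwise we could choose tests $\tau_1,\tau_2,\dots$ such that $\tau_j$ violates this property for $T=\{\tau_1,\dots,\tau_{j-1}\}$. By Theorem 2.1, an infinite subsequence has ascending shapes, and along it the vectors $\tau_j(w)$ are linearly independent. This is impossible, because they all lie in the span of the finitely many $W'$-factors of $w$.

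By $\mathsf A(n,d)$ and merging, there is an arbitrarily small noise $Z_1$ with $Z_1^{\otimes d}\sigma(w)\in N[\,|\sigma|\,]$ for all $\sigma\in T$. By (A.1), the element $(\mathrm{id}\otimes Z_1^{\otimes d})w$ is then bounded by $N\subseteq L_n\otimes W'$. Now $\mathsf A(n,1)$ gives an arbitrarily small noise $Z_2$ with $(Z_2\otimes Z_1^{\otimes d})w\in N$. Merging $Z_1$ and $Z_2$ completes the step.

*Step 2: if $\mathsf A(n,d)$ holds for all $d$, then so does $\mathsf A(n+1,1)$.*

Write elements of $L_{n+1}\otimes W$ as $v=\sum_a[a]\otimes v_a$ with $v_a\in\mathbb Q[P_n]\otimes W$. For $v\in N$ and $C\in\mathcal C_n$, applying $(\{a\mapsto b\};C)$ shows that $[b]\otimes C_*v_a\in N$. Hence
$$N=\mathbb Q[\mathcal A]\otimes R$$
for a subspace $R$ that is invariant under $C_*$ for all $C\in\mathcal C_n$. In particular, $R$ is invariant under contractions.

Let $N_d$ be the stable subspace spanned by the tensors $(f_1\otimes\dots\otimes f_d)\,m_d(\rho)$ with $\rho\in R$ and $f_i\in\Lambda_n$. We have
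$$a\langle\tau_1,\dots,\tau_d\rangle(v)=(\tau_1\otimes\dots\otimes\tau_d)(m_d(v_a)).$$
Thus $N[\langle t_1+\dots+t_d\rangle]\subseteq N_d[t_1,\dots,t_d]$, and each $m_d(w_a)$ is bounded by $N_d$.

We claim that every symmetric tensor in $N_d$ lies in $m_d(R)$. If $s_i\ge0$ and $\sum_is_i\le1$, then $f=\sum_is_if_i$ belongs to $\Lambda_n$. So
$$f^{\otimes d}m_d(\rho)=m_d(f_*\rho)\in m_d(R).$$
This is a polynomial in the $s_i$, and all its coefficients must lie in $m_d(R)$. The coefficient of $s_1\cdots s_d$ is $d!$ times the symmetrization of $(f_1\otimes\dots\otimes f_d)m_d(\rho)$. So symmetrization maps $N_d$ into $m_d(R)$, which proves the claim.

Only finitely many $w_a$ are non-zero. By Hilbert's basis theorem, there is $d_0$ such that all moments of each $w_a$ lie in the module generated by its moments of degree at most $d_0$. By the assertions $\mathsf A(n,d)$ and merging, there is an $\varepsilon$-noise $Z'$ on $P_n$ with
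$$m_d(Z'_*w_a)=Z'^{\otimes d}m_d(w_a)\in N_d\qquad\text{for all $a$ and all }d\le d_0 .$$
By the claim, these moments lie in $m_d(R)$. The map $Z'$ induces an algebra endomorphism of $\operatorname{Sym}(L_n)$, so they generate all moments of the $Z'_*w_a$.

Lemma 4.6 now gives $z\in P_n$ such that $C=(1-\varepsilon)Z'+\varepsilon z$ satisfies $C_*w_a\in R$ for all $a$. Then $Z=(\mathrm{id};C)$ is an $\varepsilon$-noise with $Zw\in N$. ∎

**Proof of Theorem 4.1.** Let $\mathcal F$ be minor-closed. Then $\approx_{\mathcal F}$ is robust by definition, and it is a congruence by Lemma 3.4(1). By Lemma 3.4(3),
$$x_t^+\approx_{\mathcal F}x_t^-\iff t\notin\mathcal F.\tag{A.2}$$
Hence ${\approx_{\mathcal F}}\subseteq{\approx_{\mathcal F'}}$ iff $\mathcal F'\subseteq\mathcal F$. It remains to prove surjectivity.

Let $\approx$ be a robust congruence. Let $\mathcal F$ consist of the trees $t$ such that every test of shape $t$ is invariant under $\approx$. This class is minor-closed by Lemma 3.4(2), and ${\approx}\subseteq{\approx_{\mathcal F}}$.

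Conversely, suppose $x\approx_{\mathcal F}y$. Fix $n$ and put
$$N=\operatorname{span}\{x'-y'\mid x',y'\in P_n,\ x'\approx y'\}\subseteq L_n .$$
This subspace is stable, with $d=1$ and $W=\mathbb Q$. We check that $w=\pi_nx-\pi_ny$ is bounded by $N$.

If $|\tau|\in\mathcal F$, or if $\tau$ has height greater than $n$, then $\tau(w)=0$. Otherwise some test of shape $|\tau|$ separates two $\approx$-equivalent processes. It also separates their truncations, which are again equivalent. So $N[\,|\tau|\,]=\mathbb Q$.

By Proposition 4.5 and Lemma 3.5(2), we have $Z\pi_nx\approx Z\pi_ny$ for arbitrarily small noises $Z$. Lemmas A.2(1) and 3.5(1) give $\pi_nx\approx\pi_ny$. Finally, $\pi_nx\to x$ and $\pi_ny\to y$, so $x\approx y$. ∎

**Proof of Corollary 4.2.** Minor-closed classes form a distributive lattice under union and intersection. By Theorem 2.1, there are countably many of them, and they have no infinite descending chain. By (A.2), $\approx_{\mathcal F'}$ satisfies the stated equations iff $\mathcal F'$ omits all obstructions of $\mathcal F$, that is, iff $\mathcal F'\subseteq\mathcal F$. ∎

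### A.3 Proofs for Section 5

For a finite PTS $(X,\gamma)$, we regard tests and labelled forests as elements of the algebra $\mathbb Q^X$ with pointwise product. Put
$$(\Diamond_af)(x)=\sum_y\gamma(x)(a,y)f(y).$$
The product of subspaces means the span of the products of their elements.

**Proof of Theorem 5.2.** The ring $\mathbb K$ is a finite product of fields, so all its modules are projective. Hence the counit $\epsilon_B\colon FUB\to B$ has a section $s$ in the category of $M_0$-algebras. The maps $s$ and $FUs$ make
$$FUFUB\rightrightarrows FUB\to B$$
a split coequalizer in that category, so $H$ preserves it. This gives $\overline M_1\cong H$. For $B=H^nFX$, it gives the depth-1 condition. Envelopes, tensor products over $\mathbb Q$ and products all preserve injections, so $H$ preserves monomorphisms.

For $\theta\in\Theta$, let $T^n_\theta\subseteq\mathbb Q^X$ be spanned by the constant $1$ and the tests of height at most $n$ whose type is contained in $\theta$. These tests and their subtests have shapes in $\mathcal F$. By monotonicity of the operations on types,
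$$T_\theta^{n+1}=\mathbb Q1+\sum_a\ \sum_{\langle\theta_1+\dots+\theta_d\rangle\subseteq\theta}\Diamond_a\big(T^n_{\theta_1}\cdots T^n_{\theta_d}\big).\tag{A.3}$$

The homomorphism $g_n$ induces linear maps $\hat g_{n,\theta}$ on the components $\mathbb Q[X]$ of the envelope. We claim that $\ker\hat g_{n,\theta}=(T_\theta^n)^\perp$. For $n=0$, the map is the coefficient sum, as required.

By the definitions of $\alpha$ and $H$, a vector $v$ lies in $\ker\hat g_{n+1,\theta}$ iff its coefficient sum is $0$ and
$$\sum_{x,y}v(x)\,\gamma(x)(a,y)\ \hat g_{n,\theta_1}[y]\otimes\dots\otimes\hat g_{n,\theta_d}[y]=0$$
for all indices occurring in (A.3). A tensor vanishes iff all products of linear functionals vanish on it. By induction, the functionals that factor through $\hat g_{n,\theta_i}$ are exactly the elements of $T^n_{\theta_i}$. So the claim follows from (A.3).

Consequently,
$$g_n(u)=g_n(v)\iff(u-v)_\theta\perp T^n_\theta\ \text{ for all }\theta\in\Theta.\tag{A.4}$$
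In particular, graded equivalence of states is $\approx_{\mathcal F}$.

The spaces $T_\theta^n$ increase with $n$, and by (A.3) each family determines the next. They are therefore constant from $k=|\Theta|\cdot|X|$ onwards. By Theorem 2.2, Duplicator's winning regions for $k$ and $k+1$ rounds coincide. From any position in this region she thus has a legal move contained in the region, and so she wins the infinite game.

Conversely, the final check of the finite game is vacuous because $M_01=1$. A winning strategy in the infinite game therefore wins every finite one. ∎

### A.4 Proofs for Section 6

**Proof of Theorem 6.1.** By Theorem 4.1, the congruence is $\approx_{\mathcal F}$ for a minor-closed class $\mathcal F$. For each type $\theta$ of a forest, let $S_\theta\subseteq\mathbb Q^X$ be spanned by the labelled forests of type $\theta$. Only actions that occur in the input matter. For $\theta\in\Theta$, we have
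$$\bigcup_nT^n_\theta=\mathbb Q1+\sum_a\sum_{\langle\eta\rangle\subseteq\theta}\Diamond_aS_\eta .$$
By (A.4) and Theorem 5.2, both problems reduce to computing spanning sets for the spaces $S_\eta$ in this formula and then checking orthogonality.

Suppose first that $\mathcal F$ contains all trees. Then there is only one type, and its space is the algebra of functions that are constant on bisimilarity classes. These classes are computable in polynomial time [1], and bisimilarity is P-hard [6].

Now suppose that $\mathcal F$ has an obstruction. Then the full type $\top$, consisting of all forests with at most $h$ vertices, is not needed. Moreover,
$$\text{no type }\theta\ne\top\text{ satisfies both }\theta+\theta=\theta\text{ and }\langle\theta\rangle=\theta.\tag{A.5}$$
Indeed, if both equations hold, then every forest built from a forest of type $\theta$ by $+$ and $\langle-\rangle$ again has type $\theta$. Every forest is a minor of one built in this way, so $\theta=\top$.

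We compute $S_\theta$ for $\theta\neq\top$ by induction along inclusion of types. With $\eta$ and $\zeta$ ranging over types strictly contained in $\theta$, put
$$B_\theta=\sum_a\sum_{\langle\eta\rangle=\theta}\Diamond_aS_\eta+\sum_{\eta+\zeta=\theta}S_\eta S_\zeta,\qquad D_\theta=\sum_{\theta+\eta=\theta}S_\eta .$$
If $\theta$ is the type of the empty forest, add the constant $1$ to $B_\theta$.

A non-empty forest is either a tree or a union of two smaller forests. By induction on forests, $S_\theta$ is therefore the least subspace containing $B_\theta$ that is closed

- under multiplication by $D_\theta$,
- under all $\Diamond_a$, if $\langle\theta\rangle=\theta$, and
- under products, if $\theta+\theta=\theta$.

*Case $\theta+\theta\ne\theta$.* We have to close the column space of a known matrix $J$ under known matrices $A_1,\dots,A_m$. Products of fewer than $|X|$ of the $A_i$ suffice. Put $\Psi(Y)=\sum_iA_iYA_i^{\mathsf T}$. Then
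$$\sum_{j<|X|}\Psi^j(JJ^{\mathsf T})$$
is the sum of the matrices $(AJ)(AJ)^{\mathsf T}$ over all these products $A$. By positive semidefiniteness, its column space is $S_\theta$. Computing it amounts to taking powers of a rational $|X|^2\times|X|^2$ matrix, which is in NC².

*Case $\theta+\theta=\theta$.* By (A.5), closure under the $\Diamond_a$ is not required. So $S_\theta$ is the ideal generated by $B_\theta$ in the unital algebra generated by $B_\theta$ and $D_\theta$. Partition $X$ according to the values of the spanning vectors of these two spaces. The algebra consists of the functions that are constant on blocks. Hence $S_\theta$ is spanned by the indicator functions of those blocks on which $B_\theta$ does not vanish identically. This needs only comparisons of rational numbers.

The number of types depends only on $\mathcal F$. The algorithm is thus a fixed composition of NC² computations with outputs of polynomial size, and so it is in NC². ∎
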